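\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Exam}{Example}

\newcommand{\Ga}{\mathit\Gamma}
\newcommand{\Da}{\mathit\Delta}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pdim}{pdim}

\begin{document}

\title[Tilted algebras]{A short proof of Liu's characterization\\ of tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that an artin algebra is tilted exactly when its Auslander-Reiten quiver has a faithful cut $\Da$ with $\Hom(X,\tau Y)=0$ for all $X,Y\in\Da$. We derive this from Bongartz's lemma and one isomorphism given by the almost split maps ending in $\Da$. The argument uses only one of the two axioms of a cut, and it also yields Liu's theorem on tilted quotient algebras.
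\end{abstract}

\maketitle

\section*{Introduction}

Tilted algebras were introduced by Happel and Ringel \cite{HaR}, and they are the algebras whose module category has a slice \cite[(4.2)]{Rin}. Liu \cite{Liu1} and Skowro\'nski \cite{Sko1} showed that it suffices to find a faithful section $\Da$ in an Auslander-Reiten component with $\Hom(X,\tau Y)=0$ for all $X,Y\in\Da$. Assem \cite{Ass} obtained a version for left sections. Liu \cite[(2.6)]{Liu2} then replaced sections by cuts, which are defined by a purely local condition. This last theorem is the subject of the present note.

The difficulty is to show that the direct sum $T$ of the modules in the cut is a tilting module and that $\End(T)$ is hereditary. The proof in \cite{Liu2} first establishes a weak convexity property and the dual condition $\Hom(\tau^-T,T)=0$, by means of the infinite radical, presectional paths and the Harada-Sai lemma. It then applies a tilting criterion of Reiten, Skowro\'nski and Smal\o, and finally obtains heredity from the Brenner-Butler theorem. The textbook proof for sections \cite[(VIII.5.6)]{ASS} also passes through the dual condition. Treffinger \cite[(3.7), (3.8)]{Tre} gave another argument, over an algebraically closed field, which starts from the assumption that $T$ is support $\tau$-tilting; the removal of that assumption in \cite[(3.9)]{Tre} appeals to the tiltedness of $A/\ann(T)$.

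Our proof needs neither weak convexity nor the dual condition. The almost split maps ending in the cut provide a module $T'\in\add T$ with
$$\Hom(M,T')\cong\rad(M,T)\qquad\text{whenever}\quad\Hom(M,\tau T)=0.$$
For $M=T$, this says that $\End(T)$ is hereditary. For $M$ a summand of the Bongartz complement of $T$, it forces $M\in\add T$, so that $T$ is tilting. The details occupy Lemma \ref{key} and Proposition \ref{main}. The tools are classical: the isomorphism comes from Auslander and Reiten's projective resolution of a simple functor, Lemma \ref{key}(2) is a variant of the factorization lemma \cite[(VIII.5.4)]{ASS}, and the completion argument rests on Bongartz \cite{Bon}. For early treatments of complete slices, see \cite{Bon, Hos}. Our contribution is to read off both properties of $T$ directly from this one isomorphism.

\section{Preliminaries}

Let $A$ be an artin algebra, $\mmod A$ the category of finitely generated left $A$-modules, $\rad$ its radical, and $D$ the standard duality. We write $\add T$ for the direct summands of finite direct sums of copies of $T$. The Auslander-Reiten quiver is denoted by $\Ga_A$ and its translations by $\tau$ and $\tau^-$; these vanish on projective and on injective modules, respectively. For each $Y\in\Ga_A$ there is a minimal right almost split map $E\to Y$. Its kernel is $\tau Y$, the maps factoring through it are the radical maps to $Y$, and the indecomposable summands of $E$ are the sources of the arrows ending in $Y$; see \cite[Chapters V, VII]{ARS}.

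A module $T$ is \emph{tilting} if $\pdim T\le1$, $\Ext^1_A(T,T)=0$, and $T$ has as many non-isomorphic indecomposable summands as $A$ has simple modules. The algebra $A$ is \emph{tilted} if it is the endomorphism algebra of a tilting module over a hereditary artin algebra. We use the following textbook facts; see \cite[Chapter IV]{ARS}, \cite{Bon} and \cite[Chapter VI]{ASS}.

\begin{Lemma}\label{std}
Let $T\in\mmod A$.
\begin{enumerate}[$(1)$]
\item If $T$ is faithful, then $A$ is a submodule, and $DA$ is a quotient, of a module in $\add T$.
\item We have $\pdim T\le1$ if and only if $\Hom_A(DA,\tau T)=0$. In this case, $\Ext^1_A(T,M)\cong D\Hom_A(M,\tau T)$ for every $M\in\mmod A$.
\item {\rm(Bongartz)} If $\pdim T\le1$ and $\Ext^1_A(T,T)=0$, then there is an exact sequence $0\to A\to U\to T_0\to0$ with $T_0\in\add T$ and $T\oplus U$ tilting.
\end{enumerate}
\end{Lemma}

Let $\Da$ be a full subquiver of $\Ga_A$, and let $\ann(\Da)$ be the ideal of elements annihilating all of its modules. We call $\Da$ \emph{faithful} if $\ann(\Da)=0$, and \emph{$\tau$-rigid} if $\Hom_A(X,\tau Y)=0$ for all $X,Y\in\Da$. It is \emph{sincere} if each indecomposable projective module has a non-zero map to a module in $\Da$. It is \emph{convex} if every chain $X_0\to\cdots\to X_r$ of non-zero maps between modules in $\Ga_A$ with $X_0,X_r\in\Da$ has all its terms in $\Da$.

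\begin{Defn}[\cite{Rin}]\label{slice}
A \emph{slice} is a full subquiver $\Da$ of $\Ga_A$ such that
\begin{enumerate}[(1)]
\item $\Da$ is sincere and convex;
\item $\Da$ never contains both $X$ and $\tau X$;
\item for each arrow $X\to Y$ with $Y\in\Da$, we have $X\in\Da$ or $\tau^-X\in\Da$.
\end{enumerate}
\end{Defn}

The next result is the easier part of Ringel's description of slices, which is quoted without proof in \cite{Liu2}. Since \cite{Rin} works over a field, we recall a proof. Readers who know the result may go straight to Section 2.

\begin{Theo}[{\cite{HaR}, \cite[(4.2)]{Rin}}]\label{ringel}
The algebra $A$ is tilted if and only if it has a tilting module $T$ with $\End_A(T)$ hereditary. The indecomposable summands of any such $T$ form a faithful $\tau$-rigid slice $\Da$.
\end{Theo}

\begin{proof}
We use the basic properties of a tilting module $T$ with $H=\End_A(T)$; see \cite{HaR} and \cite[(VI.2), (VI.3)]{ASS}. The module $T$ is faithful, it is a tilting $H$-module, and $\End_H(T)\cong A$. This symmetry gives the first assertion. Moreover, the classes $\cT=\{M\mid\Ext^1_A(T,M)=0\}$ and $\cF=\{M\mid\Hom_A(T,M)=0\}$ form a torsion pair, $\Hom_A(T,-)$ is fully faithful on $\cT$, and $\add T$ consists of the $Z\in\cT$ with $\Ext^1_A(Z,\cT)=0$. Assume that $H$ is hereditary.

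(a) \emph{An indecomposable $X\in\cT$ with $\Hom_A(X,T)\ne0$ lies in $\Da$.} Indeed, the indecomposable $H$-module $\Hom_A(T,X)$ has a non-zero map to $H$, so it is projective.

(b) \emph{Every indecomposable module lies in $\cT$ or in $\cF$.} For $F\in\cF$, take a universal extension $0\to F\to X\to T^m\to0$, so that $X\in\cT$. No non-zero summand of $X$ is contained in $F$, whence $X\in\add T$ by (a). As $\pdim T\le1$, it follows that $\Ext^1_A(F,\cT)=0$. Thus the torsion pair splits.

By (b), a chain of non-zero maps between indecomposables starting in $\Da$ stays in $\cT$. If it ends in $\Da$, it lies in $\Da$ by (a). So $\Da$ is convex. It is faithful, hence sincere, and it is $\tau$-rigid by Lemma \ref{std}(2), which gives \ref{slice}(2). Finally, let $X\to Y$ be an arrow with $Y\in\Da$ and $X\notin\Da$. Then $X\in\cF$ by (a) and (b), so $X$ is not injective, and the arrow $Y\to\tau^-X$ shows that $\tau^-X\in\cT$. Since $\Hom_A(\cT,X)=0$, the Auslander-Reiten formula gives $\Ext^1_A(\tau^-X,\cT)=0$. Hence $\tau^-X\in\Da$.
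\end{proof}

\section{Main results}

We begin with Liu's notion of a cut; compare the presections of \cite{ABS}.

\begin{Defn}[{\cite[(2.1)]{Liu2}}]\label{cut}
A \emph{cut} is a full subquiver $\Da$ of $\Ga_A$ such that, for every arrow $X\to Y$ of $\Ga_A$,
\begin{enumerate}[(1)]
\item if $X\in\Da$, then exactly one of $Y$ and $\tau Y$ lies in $\Da$;
\item if $Y\in\Da$, then exactly one of $X$ and $\tau^-X$ lies in $\Da$.
\end{enumerate}
\end{Defn}

To prove that $A$ is tilted, we need only the following consequence of (2):
\begin{equation}\tag{$*$}
\text{for each arrow $X\to Y$ with $Y\in\Da$, we have $X\in\Da$ or $\tau^-X\in\Da$.}
\end{equation}

\begin{Lemma}\label{key}
Let $\Da$ be a finite $\tau$-rigid full subquiver of $\Ga_A$ satisfying $(*)$, and let $T$ be the direct sum of its modules.
\begin{enumerate}[$(1)$]
\item The algebra $H=\End_A(T)$ is hereditary.
\item If $M\in\Ga_A$ satisfies $\Hom_A(M,\tau T)=0$ and $\Hom_A(M,T)\ne0$, then $M\in\Da$.
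\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g:E\to T$ be the direct sum of the minimal right almost split maps ending at the modules in $\Da$. For each $M\in\mmod A$, it induces an exact sequence
$$0\longrightarrow\Hom_A(M,\tau T)\longrightarrow\Hom_A(M,E)\longrightarrow\rad(M,T)\longrightarrow0.$$
By $(*)$, we have $E=T'\oplus N$ with $T'\in\add T$ and $N\in\add\tau T$. If $\Hom_A(M,\tau T)=0$, then also $\Hom_A(M,N)=0$. In that case, the radical map $g|_{T'}$ induces an isomorphism
\begin{equation}\tag{$**$}
\Hom_A(M,T')\cong\rad(M,T).
\end{equation}

(1) Taking $M=T$ in $(**)$, we find that $\rad H\cong\Hom_A(T,T')$ is a projective right $H$-module. So $H$ is hereditary.

(2) Suppose that $M\notin\Da$. Then every map $M\to T$ is radical, so by $(**)$ it factors through the radical map $T'\to T$. Since $T'\in\add T$, this gives
$$\Hom_A(M,T)=(\rad H)\,\Hom_A(M,T).$$
As $\rad H$ is nilpotent, $\Hom_A(M,T)=0$, a contradiction.
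\end{proof}

\begin{Prop}\label{main}
Let $\Da$ be a faithful $\tau$-rigid full subquiver of $\Ga_A$ satisfying $(*)$. Then $\Da$ is finite, and the direct sum of its modules is a tilting module with hereditary endomorphism algebra.
\end{Prop}

\begin{proof}
Since $A$ is artinian, every finite subset of $\Da$ lies in a faithful finite subset. Let $T$ be the direct sum of the modules in such a faithful subset. Then $DA$ is a quotient of a module in $\add T$, so $\Hom_A(T,\tau T)=0$ implies $\Hom_A(DA,\tau T)=0$. By Lemma \ref{std}(2), $\pdim T\le1$ and $\Ext^1_A(T,T)=0$. Bongartz's lemma gives an exact sequence
$$0\longrightarrow A\longrightarrow U\longrightarrow T_0\longrightarrow0$$
with $T_0\in\add T$ and $T\oplus U$ tilting. In particular, the size of the subset is at most the number of simple $A$-modules. Hence $\Da$ is finite, and we may take the subset to be $\Da$ itself.

Let $M$ be an indecomposable summand of $U$. As $\Ext^1_A(T,M)=0$, Lemma \ref{std}(2) gives $\Hom_A(M,\tau T)=0$. Moreover $\Hom_A(M,T)\ne0$: either $M$ has non-zero image in $T_0$, or it is contained in $A$, which embeds in a module in $\add T$. By Lemma \ref{key}(2), $M\in\Da$. Thus $U\in\add T$, and $T$ is tilting. Its endomorphism algebra is hereditary by Lemma \ref{key}(1).
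\end{proof}

Liu's theorem follows.

\begin{Theo}[{\cite[(2.6)]{Liu2}}]\label{liu}
An artin algebra $A$ is tilted if and only if $\Ga_A$ has a faithful cut $\Da$ with $\Hom_A(X,\tau Y)=0$ for all $X,Y\in\Da$. Every such cut is a slice.
\end{Theo}

\begin{proof}
If $\Da$ is such a cut, then $A$ is tilted and $\Da$ is a slice, by Proposition \ref{main} and Theorem \ref{ringel}.

Conversely, if $A$ is tilted, Theorem \ref{ringel} provides a faithful $\tau$-rigid slice $\Da$. We check that it is a cut, as in \cite[(2.2)]{Liu2}. In view of \ref{slice}(2) and \ref{slice}(3), it suffices to show that $Y\in\Da$ or $\tau Y\in\Da$ for each arrow $X\to Y$ with $X\in\Da$. If $Y$ is not projective, apply \ref{slice}(3) to the arrow $\tau Y\to X$. If $Y$ is projective, it has a non-zero map to a module in $\Da$ by sincerity, so $Y\in\Da$ by convexity.
\end{proof}

\begin{Rem}
The same proof shows that a faithful $\tau$-rigid full subquiver satisfying $(*)$ is a slice and a cut. Thus axiom \ref{cut}(1) is redundant in Theorem \ref{liu}.
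\end{Rem}

The method also gives Liu's theorem on quotient algebras \cite[(2.7)]{Liu2}, with $(*)$ in place of the axioms of a cut. Here we quote Skowro\'nski's lemma that every $\tau$-rigid full subquiver of $\Ga_A$ is finite \cite[Lemma 2]{Sko2}.

\begin{Theo}\label{quot}
Let $\Da$ be a non-empty $\tau$-rigid full subquiver of $\Ga_A$ satisfying $(*)$. Then $B=A/\ann(\Da)$ is tilted, and $\Da$ is a slice of $\Ga_B$.
\end{Theo}

\begin{proof}
Put $I=\ann(\Da)$, and let $T$ and $E=T'\oplus N$ be as in the proof of Lemma \ref{key}. The inclusion $\tau T\to E$ is a radical map, and it sends $I(\tau T)$ into $IE=IN$. Since $N\in\add\tau T$, each non-zero element of $I(\tau T)$ is sent to another non-zero element of $I(\tau T)$ by some radical endomorphism of $\tau T$. The radical of $\End_A(\tau T)$ is nilpotent, so $I(\tau T)=0$. Hence also $IE=0$.

The minimal right almost split maps ending in $\Da$ therefore lie in the full subcategory $\mmod B$, where they remain minimal right almost split. So each $Y\in\Da$ has the same translate $\tau Y$ and the same incoming arrows over $B$ as over $A$. Thus $\Da$ is a faithful $\tau$-rigid full subquiver of $\Ga_B$ satisfying $(*)$. Now apply Proposition \ref{main} and Theorem \ref{ringel} to $B$.
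\end{proof}

\begin{Exam}
Without faithfulness, $(*)$ is weaker than being a cut. Let $A$ be the path algebra of $1\to2$ over a field. Then $\Ga_A$ is $S\to P\to\tau^-S$, with $S$ simple projective and $P$ projective. The subquiver $\{S\}$ is $\tau$-rigid and satisfies $(*)$, but the arrow $S\to P$ violates \ref{cut}(1).
\end{Exam}

\end{document}
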